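\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{{\rm P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}

\begin{document}
\title{Polar curves and the tangent bundle of a weighted complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Two papers, by H\"oring, Liu and Shao \cite{HLS} and by Shao and Zhong \cite{SZ}, study which of the classical Fano manifolds have pseudoeffective tangent bundle. This is the numerical version of asking for a non-constant regular function on the cotangent bundle. The first paper shows that a smooth hypersurface of dimension at least $2$ in projective space has the property only if its degree is at most $2$. The second shows that among very general non-linear complete intersections the only examples are the quadric and the intersection of two quadrics, whose cotangent bundle carries the integrable system of \cite{Betal}.

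Both papers also consider del Pezzo manifolds, the $n$-dimensional manifolds $X$ with $K_X^{-1}\cong L^{n-1}$ for an ample line bundle $L$, and here the answer was incomplete. Those of degree $1$ and $2$ are hypersurfaces in {\it weighted} projective spaces. In \cite{HLS} they are treated in dimensions $2$ and $3$, and the threefold of degree $2$ is assumed to be general. In \cite{SZ} it is proved in all dimensions that the tangent bundle is not big, and pseudoeffectivity is recorded as unknown.

We settle this question here: a del Pezzo manifold has pseudoeffective tangent bundle if and only if its degree is at least $4$. It is a case of a more general result, that a smooth weighted complete intersection of dimension at least $2$ which really needs a coordinate of weight greater than one never has pseudoeffective tangent bundle. No genericity assumption is made. The argument uses just one of the equations of $X$, and so it applies equally to cyclic coverings of, and divisors in, an arbitrary projective manifold.

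The method is to produce, through a general point of the projectivized cotangent bundle, a curve on which the tautological class is negative. We use polar curves, along which the differentials of three weighted homogeneous polynomials are dependent, and estimate the degree in the manner of Pl\"ucker's formula for the class of a plane curve. For an ordinary hypersurface this is close to the use of the fibres of the tangent map by Bogomolov and de Oliveira \cite{BO}. For del Pezzo manifolds of degree $1$ and $2$ the estimate comes out to be exactly zero. We gain one more by making the three polynomials vanish at a point of the curve, and the weights then work to our advantage: because they are unequal, the covector at this point can be chosen freely.

\section{Cones}\label{cones}
We work over $\C$. Let $\C^*$ act on $\C^{N+1}$ with positive weights $w_0,\dots,w_N$ on the coordinates $x_0,\dots,x_N$. Let $\hat X\subset \C^{N+1}\setminus\{0\}$ be a smooth connected closed invariant subvariety on which the action is free. Then $X=\hat X/\C^*$ is a projective manifold in $\PP(w_0,\dots,w_N)$, and we call this a {\it weighted embedding}. There is an ample line bundle $L$ on $X$ such that the local sections of $L^k$ are the functions of degree $k$ on $\hat X$. Throughout, $n=\dim X\ge 2$.

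The invariant 1-forms on $\hat X$ define a vector bundle $\hat\Omega$ of rank $n+1$ on $X$, and there are exact sequences
\begin{equation}\label{euler}
0\rightarrow T^*X\rightarrow \hat\Omega\rightarrow \OO\rightarrow 0,
\end{equation}
\begin{equation}\label{conormal}
0\rightarrow \NN^*\rightarrow \bigoplus_{j=0}^N L^{-w_j}\rightarrow \hat\Omega\rightarrow 0.
\end{equation}
The first is given by contraction with the Euler vector field, and the second, in which $\NN$ is the normal bundle, by the forms $dx_j$. A polynomial $S$ of weighted degree $k$ defines a homomorphism $dS:L^{-k}\rightarrow \bigoplus L^{-w_j}$, and hence one to $\hat\Omega$. The further composition to $\OO$ is multiplication by $kS$.

Our basic assumption is that there is a non-zero homomorphism
$$\lambda:\NN^*\rightarrow L^{-d}.$$
This holds if $\hat X$ is cut out transversally, in a smooth invariant subvariety of one dimension more, by a function of degree $d$, for then $L^d\subset \NN$. It also holds for a complete intersection with an equation of degree $d$, where $L^d$ is a summand of $\NN$.

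Suppose now that $w_0=1$. The functions $y_j=x_j/x_0^{w_j}$ embed the open set $U=\{x_0\ne 0\}$ of $X$ in $\C^N$, and we assume that $U$ is non-empty. An affine linear function $s$ which involves only the $y_j$ with $w_j\le k$ will be said to have {\it weight at most $k$}. Then $S=x_0^ks$ is a polynomial of degree $k$. If we use $x_0$ to trivialize $L$ and to split (\ref{euler}) over $U$, then $\NN^*$ is the usual conormal bundle of $U\subset \C^N$, and in $\hat\Omega=\OO\oplus T^*U$ we have
\begin{equation}\label{jet}
dS=(ks,ds).
\end{equation}

For $b\in U$ and $\nu\in \NN^*_b$ let $h$ be the affine function on $\C^N$ with $h(b)=0$ and $dh=\nu$. Its restriction to $U$ has a critical point at $b$, and the Hessian there is the second fundamental form $q_\nu$.

\begin{prp}\label{hessian}
Suppose that $w_0=1$, that all weights are at most $w$, and that $d>w$. Then for general $(b,\nu)$ we have $\lambda(\nu)\ne 0$ and $q_\nu$ is nondegenerate.
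\end{prp}
\begin{prf}
The first statement is clear. The map $(b,\nu)\mapsto h$, from the total space of $\NN^*|_U$ to the space of affine functions, has a derivative whose kernel is isomorphic to that of $q_\nu$. If $q_\nu$ is always degenerate then, by generic smoothness, the fibre through a general point $(b,\nu)$ contains a curve. So there is a curve through $b$ in $U$ along which $h|_U$ and its derivative vanish. Let $C$ be the normalization of its closure in $X$ and put $S=x_0^wh$. By (\ref{jet}) and (\ref{conormal}), $dS$ maps $L^{-w}$ into $\NN^*$ over $C$. Composing with $\lambda$ gives a homomorphism $L^{-w}\rightarrow L^{-d}$ on $C$ which is non-zero at $b$. This is impossible, since $L$ is ample and $d>w$.
\end{prf}

\section{Polar curves}\label{polar}
Let $\PP(T^*X)$ be the bundle of lines in the cotangent bundle. Let $\zeta$ be the class of the dual of the tautological line bundle, and $H$ the pull-back of $c_1(L)$. The sections of $m\zeta+kH$ are the elements of $H^0(X,S^mT\otimes L^k)$, where $T$ is the tangent bundle. As in \cite{HLS}, $T$ is called {\it pseudoeffective} or {\it big} if $\zeta$ is.

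If a rational class $\alpha$ is pseudoeffective and $A$ is ample, then $\alpha+A/k$ is represented by an effective $\Q$-divisor $D_k$ for each $k\ge 1$. So $\alpha\cdot C\ge 0$ for each irreducible curve $C$ which lies in none of the $D_k$. To show that $\alpha$ is not pseudoeffective it is therefore enough to find, for general $b\in X$ and general $\xi\in T^*_bX$, an irreducible curve through $(b,[\xi])$ on which $\alpha$ is negative.

We obtain such curves from line bundles. If $C\rightarrow X$ is a non-constant map from a smooth connected projective curve, and $M$ is an invertible subsheaf of the pull-back of $T^*X$, then the saturation of $M$ defines a lift of $C$ to $\PP(T^*X)$ with $\zeta\cdot C\le -\deg M$.

Take three polynomials $S_1,S_2,S_3$ of degrees $1,v,w$, and consider
$$\phi=(dS_1,dS_2,dS_3):E=L^{-1}\oplus L^{-v}\oplus L^{-w}\rightarrow \hat\Omega.$$
By a {\it polar curve} we mean a non-constant map $C\rightarrow X$ as above such that, at the general point of $C$, the rank of $\phi$ is $2$ and the $S_i$ do not all vanish. On $C$ the kernel of $\phi$ is a line subbundle $F\subset E$, and by (\ref{conormal}) the differentials $dS_i$ map $F$ to $\NN^*$. We call the curve {\it admissible} if the composition
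$$F\rightarrow \NN^*\stackrel{\lambda}{\rightarrow} L^{-d}$$
is not identically zero.

Write $\delta>0$ for the degree of $L$ on $C$. On an admissible curve $\deg F\le -d\delta$, and so the rank 2 bundle $E/F$, which is a subsheaf of $\hat\Omega$, satisfies
$$\deg E/F\ge (d-1-v-w)\delta.$$
Now compose with $\hat\Omega\rightarrow \OO$. The resulting homomorphism $E/F\rightarrow \OO$ is induced by $(S_1,vS_2,wS_3)$, so its image is $\OO(-Z)$, where $Z$ is the divisor of common zeros of the $S_i$ on $C$. Its kernel $M$ is a line bundle of degree $\deg E/F+\deg Z$, and by (\ref{euler}) it is a subsheaf of $T^*X$. We have proved:

\begin{prp}\label{degree}
Put $\tau=d-1-v-w$. The lift to $\PP(T^*X)$ of an admissible polar curve defined by $M$ satisfies
$$(\zeta+\tau H)\cdot C\le -\deg Z.$$
\end{prp}

We need the equations of these curves in the open set $U$. Write $S_1=x_0z_1$, $S_2=x_0^vz_2$ and $S_3=x_0^ws$. Suppose that $z_1,z_2$ are part of a system of local holomorphic coordinates $z_1,\dots,z_n$ on $X$ centred at $b$, and put $\partial_j=\partial/\partial z_j$. By (\ref{jet}) the image of $\phi$ is spanned by
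$$(z_1,dz_1),\qquad (vz_2,dz_2),\qquad (ws,ds).$$
The first two are independent, so near $b$ the rank is $2$ exactly where
\begin{equation}\label{eqns}
\partial_3s=\cdots=\partial_ns=0,\qquad ws-z_1\partial_1s-vz_2\partial_2s=0.
\end{equation}
On a polar curve, $F$ is then spanned by $(-\partial_1s,-\partial_2s,1)$, and away from $Z$ the line $M$ is spanned by
\begin{equation}\label{form}
z_1dz_2-vz_2dz_1.
\end{equation}
The locus where $\phi$ drops rank is algebraic. So if (\ref{eqns}) defines a curve near $b$, each of its branches lies on a complete irreducible curve in this locus, which we may normalize.

\section{A base point}\label{base}
We now arrange that all three polynomials vanish at $b$, so that $Z\ne 0$. The form (\ref{form}) also vanishes there, and the point of $\PP(T^*_bX)$ through which the lift passes depends on the tangent direction of the curve.

\begin{thm}\label{main}
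Let $X\subset \PP(w_0,\dots,w_N)$ be a weighted embedding of a manifold of dimension $n\ge 2$, and let $1\le v<w<d$ be integers. Suppose that
\begin{enumerate}
\item[(i)] $w_0=w_1=1$, and $x_0,x_1$ are linearly independent on $\hat X$;
\item[(ii)] all weights are at most $w$, and the coordinates of weight at most $v$ define a map on $\hat X$ which is generically finite onto its image;
\item[(iii)] $H^0(X,\NN\otimes L^{-d})\ne 0$.
\end{enumerate}
Then $\zeta+\tau H$ is not pseudoeffective, where $\tau=d-1-v-w$. In particular
$$H^0(X,S^mT\otimes L^k)=0\quad \mbox{for } m>0,\ k\le m\tau,$$
and $T$ is not pseudoeffective if $d\ge 1+v+w$.
\end{thm}
\begin{prf}
Condition (iii) provides $\lambda$. Take a general point $b\in U$. By Proposition \ref{hessian} we can choose $\nu\in \NN^*_b$ with $\lambda(\nu)\ne 0$ and $q=q_\nu$ nondegenerate. Let $h$ be the corresponding affine function. Put $z_1=y_1-y_1(b)$. By (i), $dz_1$ is non-zero in $T^*_bX$.

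Let $\xi\in T^*_bX$ be general. The dual form $q^{-1}$ is then nondegenerate on the plane spanned by $dz_1$ and $\xi$, because every non-zero vector in a nondegenerate quadratic space of dimension at least $2$ lies in a nondegenerate plane. By (ii) the $dy_j$ with $w_j\le v$ span $T^*_bX$. So there is an affine function $z_2$ of weight at most $v$ with
$$z_2(b)=0,\qquad dz_2=\xi+v\,dz_1\quad\mbox{in } T^*_bX.$$
Complete $z_1,z_2$ to local coordinates centred at $b$. The form $q$ is nondegenerate on the subspace $dz_1=dz_2=0$, which means that the matrix $(\partial_i\partial_jh(b))_{i,j\ge 3}$ is invertible.

Now take
$$s=h+(w-v)z_1-(w-1)z_2,$$
an affine function of weight at most $w$ which vanishes at $b$. Since $h|_U$ vanishes to second order at $b$, the equations (\ref{eqns}) become
$$\partial_3h=\cdots=\partial_nh=0,\qquad (w-1)(w-v)(z_1-z_2)+O(|z|^2)=0.$$
The first $n-2$ of these define a smooth surface on which $z_1,z_2$ are coordinates. Since $w>v\ge 1$, the last defines a smooth curve in this surface, with parameter $z_1$, on which $z_2=z_1+O(z_1^2)$. Let $C$ be the corresponding polar curve.

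At $b$ the line $F$ is spanned by $(v-w,w-1,1)$. Its image in $\NN^*_b$ is the differential on $\C^N$ of $s-(w-v)z_1+(w-1)z_2=h$, which is $\nu$. Since $\lambda(\nu)\ne 0$, the curve is admissible. All three polynomials vanish at $b$, so Proposition \ref{degree} gives
$$(\zeta+\tau H)\cdot C\le -1.$$
Finally, divide (\ref{form}) by $z_1$ and let $z_1\rightarrow 0$ along $C$. The limit is $dz_2-v\,dz_1=\xi$. The lift of $C$ thus passes through the general point $(b,[\xi])$, and $\zeta+\tau H$ is not pseudoeffective. The other statements follow because $H$ is pseudoeffective.
\end{prf}

\section{Divisors and coverings}\label{cover}
For an embedding in ordinary projective space we have $v=w=1$, and the linear term in the last equation of (\ref{eqns}) disappears. The curve then has a node at $b$, and the covector is confined to a quadric. We can still move the quadric by varying $\nu$, unless $X$ is a hypersurface, and that case is known.

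\begin{prp}\label{ordinary}
Let $X\subset \PP^N$ be a projective manifold of dimension $n\ge 2$ with $H^0(X,\NN\otimes L^{-3})\ne 0$. Then $T$ is not pseudoeffective.
\end{prp}
\begin{prf}
Here $d=3$ and $\tau=0$. Choose $b,\nu,h$ and $q=q_\nu$ as before. Let $e\in T_bX$ be a non-zero vector with $q(e,e)=0$, and choose $e'$ with $q(e,e')\ne 0$. Take affine functions $z_1,z_2$ vanishing at $b$ whose differentials on $T_bX$ are $q(e,\cdot)$ and $q(e',\cdot)$, and take $s=h$.

The form $q$ is nondegenerate on the plane $\langle e,e'\rangle$ and on its orthogonal complement $dz_1=dz_2=0$. So $\partial_3h=\cdots=\partial_nh=0$ is a smooth surface with tangent plane $\langle e,e'\rangle$ at $b$, on which $z_1,z_2$ are coordinates. On this surface the last equation of (\ref{eqns}) is
$$0=h-\sum_{j=1}^nz_j\partial_jh=-\frac12 q(z,z)+O(|z|^3).$$
This has two smooth branches, one of which is tangent to $e$. Let $C$ be the polar curve containing that branch. It is admissible, because $F$ maps to $\nu$ at $b$, and $Z\ne 0$. Hence $\zeta\cdot C<0$. Along the branch $z_1/z_2\rightarrow 0$, so by (\ref{form}) the lift passes through $[dz_1]=[q(e,\cdot)]$.

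We thus have a negative curve through each point of the quadric $q_\nu^{-1}=0$ in $\PP(T^*_bX)$, for general $b$ and $\nu$. If the forms $q_\nu$ at a general point $b$ are not all proportional, these quadrics cover a dense open subset of $\PP(T^*_bX)$, and $\zeta$ is not pseudoeffective.

Otherwise the second fundamental form at a general point consists of a single quadric, of rank $n\ge 2$. The derivatives of a cubic in the third fundamental form lie in the second \cite[\S 1]{GH}, and a non-zero cubic whose derivatives are all proportional is the cube of a linear form. So the third fundamental form vanishes, and $X$ lies in its osculating space $\PP^{n+1}$. If its degree there is $d'$, then $\NN$ is the sum of $L^{d'}$ and copies of $L$, so that $d'\ge 3$. The tangent bundle of a smooth hypersurface of degree at least $3$ and dimension at least $2$ is not pseudoeffective, by \cite[Theorem 1.4]{HLS}.
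\end{prf}

Together with Theorem \ref{main} this gives a result in which the ambient manifold is arbitrary.

\begin{thm}\label{cyclic}
Let $Y$ be a projective manifold and $A$ a very ample line bundle on it. Let $X$ be a manifold of dimension at least $2$ which is either
\begin{enumerate}
\item[(a)] a smooth divisor of a section of $A^d$, where $d\ge 3$, or
\item[(b)] the cyclic covering $u^r=f$ in the total space of $A^k$, where $f$ is a section of $A^{rk}$ with smooth divisor, $r\ge 2$, $k\ge 1$ and $(r,k)\ne (2,1)$.
\end{enumerate}
Then the tangent bundle of $X$ is not pseudoeffective.
\end{thm}
\begin{prf}
Embed $Y$ by the sections of $A$ and let $\hat Y$ be the cone with its vertex removed. In case (a) we have $L^d\subset \NN$. Multiplying by a section of $L^{d-3}$ gives a non-zero section of $\NN\otimes L^{-3}$, and Proposition \ref{ordinary} applies.

In case (b) give $u$ the weight $k$. The equation $u^r=f$ cuts out $\hat X$ transversally in $\hat Y\times \C$. This is a weighted embedding $X\subset \PP(1,\dots,1,k)$ with $L^{rk}\subset \NN$. If $k=1$ then $r\ge 3$, and we conclude as in (a). If $k\ge 2$, apply Theorem \ref{main} with $v=1$, $w=k$ and $d=rk$. The projection $\hat X\rightarrow \hat Y$ is finite, and $\tau=(r-1)k-2\ge 0$.
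\end{prf}

\begin{rmks}

\noindent 1. The numerical conditions cannot be weakened. A quadric has big tangent bundle, and it is both a divisor with $d=2$ in projective space and a covering of projective space with $(r,k)=(2,1)$. The intersection of two quadrics arises in the same two ways when $Y$ is a quadric.

\noindent 2. For $k\ge 2$ the proof gives more, namely that $S^m(T\otimes L^{(r-1)k-2})$ has no non-zero sections for $m>0$. This is the counterpart for coverings of the vanishing of $H^0(X,S^m(T\otimes L^{d-3}))$ on a hypersurface of degree $d$ in \cite[Theorem 1.3]{HLS}.
\end{rmks}

\section{Weighted complete intersections}\label{wci}
By a smooth weighted complete intersection we mean a weighted embedding in which $\hat X$ is cut out transversally by $c=N-n$ weighted homogeneous polynomials $f_1,\dots,f_c$, of degrees $d_1,\dots,d_c$. In the usual terminology $X$ is smooth and well formed. We have
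$$\NN=\bigoplus_{i=1}^c L^{d_i},\qquad K_X\cong L^{\sum d_i-\sum w_j}.$$
If some $f_i$ has a linear term we can use it to eliminate a coordinate. We assume that this has been done, so that no $f_i$ has a linear term.

We use one numerical fact, due to Pizzato, Sano and Tasin \cite[\S 5]{PST}: if $X$ is Fano, then at least two of the weights are equal to $1$. It is stated there under the condition that no $d_i$ is equal to any $w_j$, but our case follows. The general complete intersection with the given weights and degrees is also smooth and Fano, and in it each coincidence $d_i=w_j$ can be removed by eliminating a coordinate.

\begin{thm}\label{weighted}
Let $X$ be a smooth weighted complete intersection of dimension at least $2$, whose equations have no linear terms. If some weight is greater than $1$, then the tangent bundle of $X$ is not pseudoeffective. In particular $H^0(X,S^mT)=0$ for all $m>0$.
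\end{thm}
\begin{prf}
The cases where $X$ is not Fano are known. If $K_X$ is ample, then the K\"ahler--Einstein metric makes $T$ and its symmetric powers semistable of negative slope. So $S^mT\otimes L^k$ has no sections when $k/m$ is small, and $T$ is not pseudoeffective. If $K_X$ is trivial, we use the fact that $X$ is simply connected, as $\hat X$ is by the Lefschetz theorem for isolated complete intersection singularities \cite{Ha}. A simply connected projective manifold with trivial canonical bundle does not have pseudoeffective tangent bundle, by \cite[Theorem 1.6]{HP}.

Suppose then that $X$ is Fano, and let $w\ge 2$ be the largest weight. We check the conditions of Theorem \ref{main} with $v=w-1$. There are two coordinates of weight $1$, and they are linearly independent on $\hat X$ because there is no equation of degree $1$. This is (i).

Consider the linear subspace $\Lambda\subset \C^{N+1}$ on which all coordinates of weight less than $w$ vanish. It is fixed pointwise by the $w$-th roots of unity, so it does not meet $\hat X$. The coordinates of weight at most $w-1$ therefore have no common zero on $\hat X$. Being homogeneous, they define a finite map on $\hat X\cup\{0\}$, and this gives (ii).

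Since $\Lambda\ne 0$ and $\Lambda$ does not meet $\hat X$, some $f_i$ is not identically zero on $\Lambda$. Its restriction is a polynomial without linear term in coordinates of weight $w$, so $d_i\ge 2w$. Then (iii) holds with $d=d_i$, and
$$\tau=d_i-1-(w-1)-w=d_i-2w\ge 0.$$
So $T$ is not pseudoeffective.
\end{prf}

We can now return to the question of the introduction. The degree of a del Pezzo manifold, with $K_X^{-1}\cong L^{n-1}$, is $c_1(L)^n$.

\begin{thm}\label{delpezzo}
For a del Pezzo manifold $X$ of any dimension $n\ge 2$ the following are equivalent:
\begin{enumerate}
\item[(a)] the tangent bundle is pseudoeffective;
\item[(b)] $H^0(X,S^mT)\ne 0$ for some $m>0$;
\item[(c)] the degree is at least $4$.
\end{enumerate}
\end{thm}
\begin{prf}
By Fujita's classification \cite{F} (see also \cite[\S 3.2]{IP}), a del Pezzo manifold of degree $1$ is a sextic in $\PP(1,\dots,1,2,3)$, one of degree $2$ is a quartic in $\PP(1,\dots,1,2)$, one of degree $3$ is a cubic hypersurface, and one of degree $4$ is an intersection of two quadrics. Theorem \ref{weighted} shows that (a) fails in the first two cases, and \cite[Theorem 1.4]{HLS} that it fails in the third. So (a) implies (c).

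In degree $4$ the space $H^0(X,S^2T)$ has dimension $n$ by \cite{Betal}, and in degree at least $5$ the tangent bundle is big by \cite[Theorem 1.7]{SZ}. So (c) implies (b), and clearly (b) implies (a).
\end{prf}

\begin{rmks}

\noindent 1. In degrees $1$ and $2$ the triple $(v,w,d)$ is $(2,3,6)$ and $(1,2,4)$ respectively, and $\tau=0$ in both cases. The whole of the negativity in Proposition \ref{degree} is then supplied by the base point.

\noindent 2. Theorem \ref{weighted} and Proposition \ref{ordinary} together show that a smooth weighted complete intersection of dimension at least $2$ with pseudoeffective tangent bundle is a projective space or an intersection of quadrics in ordinary projective space. Among smooth weighted hypersurfaces, therefore, only projective spaces and quadrics occur. For intersections of quadrics we have $\tau=-1$, and the estimate of Proposition \ref{degree} does not decide the matter. For these we refer to \cite[Theorem 1.6]{SZ}, where it is shown that a very general intersection of three or more quadrics does not have pseudoeffective tangent bundle.

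\noindent 3. The Mukai manifolds of Picard number one and genus $2$, $3$ or $4$ are weighted complete intersections which are not intersections of quadrics. They are the sextic double coverings of projective space, the quartics, the double coverings of a quadric branched over a quartic section, and the intersections of a quadric and a cubic. Their tangent bundles were shown not to be big in \cite{SZ}, and we now see that none of them is pseudoeffective.
\end{rmks}

\end{document}
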